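\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\En}{E^{\natural}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\KZB}{{\rm KZB}}
\newcommand{\dbar}{d_{\rm bar}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\To}{\longrightarrow}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\teta}{\widetilde{\eta}}
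\newcommand{\cotimes}{\mathbin{\hat{\otimes}}}

\title{Elliptic KZB connections via the vertical vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca and Matthes constructed the universal elliptic KZB connection algebraically, in every level, on the universal vector extension $\En$ of an elliptic curve $E$. We give a short proof of their theorem. Apart from the Coleman--Laumon computation of $H^{\bullet}(\En,\mathcal{O})$, it uses only residues and differentiation along the fibres of $\En\to E$. It needs no bar complex, no reduction to the moduli stack, and no identity between theta functions. It also yields a closed formula for the connection over any smooth base of characteristic zero.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Fonseca and Matthes \cite{FM23}, which constructs the universal elliptic Knizhnik--Zamolodchikov--Bernard (KZB) connection \cite{LR07,CEE09,CG20} by algebraic means. The fibrewise connection is easy to write down. The difficulty is to extend it integrably in the directions of the base. We show that this reduces to two identities, and that each of them follows from one residue computation and one differentiation.

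\subsection{The KZB connection on the universal vector extension}\label{par:statements}

Let $S$ be a $\mathbb{Q}$-scheme, let $E/S$ be an elliptic curve with identity $O$, and let $\pi:\En\to E$ be its universal vector extension, with identity $e$. Fix a finite set $Z\ni O$ of pairwise disjoint torsion sections of $E$, which we also regard as a divisor. Level $N$ is the case $Z=E[N]$. The vector group $\ker\pi$ is uniquely divisible, so each $P\in Z$ has a unique torsion lift $P^{\natural}\in\En(S)$.

Unless stated otherwise, we work locally: $S=\Spec R$ and $\ker\pi=\mathbb{G}_{a,S}=\Spec R[t]$. Translation by $P^{\natural}$ turns $t$ into a coordinate $t_P$ on $\pi^{-1}P$. The ring of functions on $\pi^{-1}Z$ is then $\bigoplus_{P}R[t_P]$, and $t_P^m$ ($m\ge0$) is understood to lie in the summand indexed by $P$.

The first two statements provide the differential forms from which the connection is built. They are \cite[Theorems 1.1 and 1.3]{FM23}, written in arbitrary level.

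\begin{theorem}\label{thm:kronecker}
One can choose $\nu\in\Gamma(\En,\Omega^1_{\En/S})$ with $\nu|_{\pi^{-1}O}=dt$. For each choice, there are unique global sections $\omega^{(0)}$ and $\omega_P^{(n)}$ \textup{(}$n\ge1$, $P\in Z$\textup{)} of $\Omega^1_{\En/S}(\log\pi^{-1}Z)$ such that $\nu,\omega^{(0)}$ is a basis of $\Gamma(\En,\Omega^1_{\En/S})$ and, with $\omega^{(0)}_P\defeq\omega^{(0)}$, we have for $n\ge1$
\[
\textup{(a)}\ \ \Res\omega_P^{(n)}=\frac{t_P^{n-1}}{(n-1)!},\qquad
\textup{(b)}\ \ \omega_P^{(n)}\wedge\omega^{(0)}=0,\qquad
\textup{(c)}\ \ d\omega_P^{(n)}=\nu\wedge\omega_P^{(n-1)}.
\]
The forms $\nu,\omega^{(0)},\omega_P^{(n)}$ are an $R$-basis of $\Gamma(\En,\Omega^1_{\En/S}(\log\pi^{-1}Z))$, and the forms $\nu\wedge\omega^{(0)}$, $\nu\wedge\omega_P^{(n)}$ are an $R$-basis of $\Gamma(\En,\Omega^2_{\En/S}(\log\pi^{-1}Z))$.
\end{theorem}

These are the \emph{Kronecker differentials}. Whenever absolute differentials occur, we assume that $S$ is smooth over a field $k$ of characteristic zero.

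\begin{theorem}\label{thm:lifts}
The forms $\nu,\omega^{(0)}$ have unique lifts $\tnu,\tom^{(0)}\in\Gamma(\En,\Omega^1_{\En/k})$ killed by $e^*$, and there are unique $\alpha_{ij}\in\Omega^1_{R/k}$ with
\begin{equation}\label{eq:GM}
d\tom^{(0)}=\alpha_{11}\wedge\tom^{(0)}+\alpha_{21}\wedge\tnu,\qquad
d\tnu=\alpha_{12}\wedge\tom^{(0)}+\alpha_{22}\wedge\tnu.
\end{equation}
The forms $\omega_P^{(n)}$, $n\ge1$, have unique lifts $\tom_P^{(n)}\in\Gamma(\En,\Omega^1_{\En/k}(\log\pi^{-1}Z))$ such that
\begin{equation}\label{eq:congruence}
\tom_P^{(n)}\wedge\tnu\wedge\tom^{(0)}\equiv n\,\alpha_{21}\wedge\tnu\wedge\tom_P^{(n+1)}
\end{equation}
modulo the ideal generated by $\Omega^2_{R/k}$. For these lifts, \eqref{eq:congruence} is an equality.
\end{theorem}

Consider the algebra of non-commutative power series
\[
A\defeq R\langle\!\langle a,b,c_P:P\in Z\setminus\{O\}\rangle\!\rangle,
\]
and define $c_O\in A$ by the relation $\sum_{P\in Z}c_P=[a,b]$. The \emph{KZB form} is
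\[
\omega_{\KZB}\defeq-\nu\otimes a-\omega^{(0)}\otimes b-\sum_{n\ge1}\sum_{P\in Z}\omega_P^{(n)}\otimes\ad_a^{n-1}c_P,
\]
and $\tom_{\KZB}$ is obtained from it by replacing each differential by its lift. Both act on $A$ by left multiplication. The main theorem is the following \cite[Theorems 1.4 and 6.10, Proposition 6.8]{FM23}.

\begin{theorem}\label{thm:main}
There is a unique $\Phi\in\Omega^1_{R/k}\otimes_R\Der_RA$ such that
\begin{equation}\label{eq:main}
d\tom_{\KZB}+\tom_{\KZB}\wedge\tom_{\KZB}+\Phi(\tom_{\KZB})=0.
\end{equation}
The $k$-connection $d+\Phi$ on $A$ and the logarithmic $k$-connection
\[
\nabla_{\KZB}\defeq d+\Phi+\tom_{\KZB}
\]
on $\mathcal{O}_{\En}\cotimes A$ are integrable. Up to canonical isomorphism they do not depend on $t$ and $\nu$, so they are defined over every smooth $k$-scheme $S$. Their formation commutes with pullback along any morphism $S'\to S$ of smooth $k$-schemes, and with extension of $k$.
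\end{theorem}

The derivations are taken $R$-linear, as they must be for $d+\Phi$ to be a connection.

\subsection{Relation to the literature}

We know of two kinds of proof that the universal connection is integrable. The analytic proofs of Levin--Racinet \cite{LR07}, Calaque--Enriquez--Etingof \cite{CEE09} and Calaque--Gonzalez \cite{CG20} (see also \cite{Hain20,Hopper24}) start from a formula for $\Phi$ in terms of Eisenstein series. They verify it using the heat equation and the Fay identity for the Kronecker function. Descent to the moduli space needs a further argument, and so does rationality, which Luo \cite{Luo19} treated in level one.

The algebraic proof in \cite{FM23} first shows that the dg-algebra of relative logarithmic forms is formal, and computes its bar construction. It then introduces a second bar construction, relative to $\Omega^{\bullet}_{S/k}$, and extracts a Gauss--Manin connection from a Koszul filtration on it. The dual connection gives $\Phi$. Integrability is proved after reducing to $\dim S=1$ by means of the moduli stack. The formula for $\Phi$ is found by a separate analytic computation, again with the heat equation and the Fay identity.

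Our proof omits all of these steps, but it keeps the framework of \cite{FM23}. The use of $\En$ in this subject is an idea of Deligne, developed by Enriquez and Etingof \cite{EE18}. The Kronecker differentials occur in \cite{EE18,FM20} as algebraic versions of forms of Brown and Levin \cite{BL11}. Lemma \ref{lem:regular} is essentially contained in \cite{FM22} and \cite[\S4.1]{FM23}, and Lemma \ref{lem:solutions} is the comparison of coefficients made in the proof of \cite[Theorem 5.15]{FM23}; we prove both. Two formulae which are established analytically in \cite[\S7]{FM23}, namely \eqref{eq:lift} and \eqref{eq:D} below, serve here as algebraic definitions. Finally, the way in which we determine an infinite sequence of forms from its residues is modelled on the characterisation of the elliptic polylogarithm by its residue \cite{BL94}.

\subsection{What we do}

Let $\partial$ be the \emph{vertical vector field} on $\En$, which generates the action of $\ker\pi$. Section \ref{sec:uve} shows that the Lie derivative along $\partial$ is nilpotent on global regular forms. In Section \ref{sec:relative} we use $\partial$ to split the residue sequence, which proves Theorem \ref{thm:kronecker}.

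In Section \ref{sec:lifts} we write down the lifts and prove the first identity, a formula for $d\tom_P^{(n)}$ which replaces the heat equation. Its error terms have no residue, and each is the Lie derivative of the next. By nilpotence they all vanish.

The second identity, in Section \ref{sec:relative-kzb}, replaces the Fay identity. Relative integrability is a differential equation $\partial B=[a,B]$, where $B$ is an $A$-valued function with simple poles. We exhibit a first-order deformation of this solution. Since $B$ is the universal solution, the deformation comes from a derivation $D$ of $A$.

Section \ref{sec:absolute-kzb} combines the two identities and completes the proof of Theorem \ref{thm:main}. The rest of the paper is not needed for that proof. Section \ref{sec:formulae} computes $D$, and Appendix \ref{app:bar} identifies $d+\Phi$ with the dual of the Gauss--Manin connection of \cite{FM23}. We do not revisit the analytic and Tannakian comparison theorems of that paper.

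\section{Regular differentials on the universal vector extension}\label{sec:uve}

\subsection{Coherent cohomology}

Recall from \cite{MM74} that $f:\En\to S$ is a smooth commutative group scheme whose formation commutes with base change. It is an extension of $E$ by the vector group whose module of linear functions is $H^1(E,\mathcal{O}_E)$. The only further fact about $\En$ that we quote is the following, which is also the starting point of \cite{FM23}.

\begin{theorem}[{\cite[Corollary 2.7]{Coleman98}, \cite[Th\'eor\`eme 2.4.1]{Laumon96}}]\label{thm:CL}
For an elliptic curve over a $\mathbb{Q}$-algebra $R$, we have $H^0(\En,\mathcal{O}_{\En})=R$ and $H^i(\En,\mathcal{O}_{\En})=0$ for $i\ge1$.
\end{theorem}

Hence $H^0(\En,f^*M)=M$ and $H^1(\En,f^*M)=0$ for every finite projective $R$-module $M$. Taking for $M$ the module of invariant forms, we see that all global relative $1$-forms are invariant. They are therefore closed, and they fit into an exact sequence
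\[
0\To\Gamma(E,\Omega^1_{E/S})\To\Gamma(\En,\Omega^1_{\En/S})\To R\,dt\To0.
\]
The left-hand term is dual to $H^1(E,\mathcal{O}_E)=Rt$, so it is free. Let $\omega$ be a generator, to be normalised in Proposition \ref{prop:functions}, and let $\nu$ be a preimage of $dt$. Then $\nu,\omega$ is a frame of $\Omega^1_{\En/S}$.

Let $\partial$ be the invariant vector field on $\En/S$ which restricts to $\partial/\partial t$ on $\ker\pi$, and let $\iota$ be contraction with $\partial$. Thus $\iota\nu=1$ and $\iota\omega=0$. The Lie derivative $L\defeq d\iota+\iota d$ is a derivation of degree zero on absolute forms. It commutes with $d$, acts as $\partial$ on functions, and kills $\Omega^{\bullet}_{R/k}$.

\subsection{Absolute differentials}

We write $\eta|_Y$ for the pullback of a form $\eta$ to a subscheme $Y$.

\begin{lemma}\label{lem:regular}
Every $\eta\in\Gamma(\En,\Omega^1_{\En/S})$ has a unique lift $\teta\in\Gamma(\En,\Omega^1_{\En/k})$ with $e^*\teta=0$. Moreover:
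\begin{enumerate}[(i)]
\item $\Gamma(\En,\Omega^{\bullet}_{\En/k})=\Omega^{\bullet}_{R/k}\otimes_R\bigwedge^{\bullet}(R\tnu\oplus R\tom)$.
\item Equations \eqref{eq:GM}, with $\tom$ in place of $\tom^{(0)}$, hold for unique $\alpha_{ij}\in\Omega^1_{R/k}$.
\item $L\tom=-\alpha_{21}$, $L\tnu=-\alpha_{22}$, and $L^3=0$ on $\Gamma(\En,\Omega^{\bullet}_{\En/k})$.
\item For $P\in Z$, we have $\tom|_{\pi^{-1}P}=-t_P\alpha_{21}$ and $\tnu|_{\pi^{-1}P}=dt_P-t_P\alpha_{22}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:CL}, the map $\Gamma(\En,\Omega^1_{\En/k})\to\Gamma(\En,\Omega^1_{\En/S})$ is surjective with kernel $\Omega^1_{R/k}$, on which $e^*$ is the identity. This gives $\teta$. It follows that $\Omega^1_{\En/k}=f^*(\Omega^1_{R/k}\oplus R\tnu\oplus R\tom)$, and taking exterior powers gives (i).

Multiplication by an integer $m$ on $\En$ satisfies $[m]^*\eta=m\eta$, so $[m]^*\teta=m\teta$ by uniqueness. Thus $[2]^*$ multiplies the summand $\Omega^i_{R/k}\otimes\bigwedge^j$ of (i) by $2^j$. It multiplies $d\teta$ by $2$, so $d\teta$ lies in the summand with $i=j=1$. This is (ii). The formulae for $L\tom$ and $L\tnu$ follow by contraction, and $L$ lowers $j\le 2$ by one, whence (iii).

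Choose $m\ge1$ with $mP^{\natural}=e$. Then $m(P^{\natural})^*\teta=(P^{\natural})^*[m]^*\teta=e^*\teta=0$. In each formula of (iv), the difference of the two sides is a $1$-form on $\Spec R[t_P]$ killed by $\iota$ and by $L$, so it lies in $\Omega^1_{R/k}$. Its pullback by $P^{\natural}$ is zero, so it vanishes.
\end{proof}

\section{Relative logarithmic differentials}\label{sec:relative}

\subsection{Residues}\label{par:residues}

Let $x$ be a local equation of $P\in Z$ in $E$, normalised by $dx=\omega$ in $P^*\Omega^1_{E/S}$. It is also an equation of $\pi^{-1}P$, and $\partial x=0$. A logarithmic form, relative or absolute, is locally $\eta\wedge dx/x+\eta'$ with $\eta,\eta'$ regular, and its residue is $\eta|_{\pi^{-1}P}$. With this convention, $\Res$ commutes with $d$ and with left multiplication by regular forms. Its kernel consists of the regular forms. A $1$-form $\xi$ with at most a simple pole is logarithmic if and only if $(x\xi)|_{\pi^{-1}P}=0$.

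Let $V\defeq\Gamma(\En,\mathcal{O}(\pi^{-1}Z))$. For $g\in V$, put $\res g\defeq\Res(g\omega)$; its component at $P$ is $\res_Pg=(xg)|_{\pi^{-1}P}$. Theorem \ref{thm:CL} gives an exact sequence, compatible with $\partial$,
\begin{equation}\label{eq:residue}
0\To R\To V\xrightarrow{\ \res\ }\bigoplus_{P\in Z}R[t_P]\To0.
\end{equation}

\subsection{Kronecker differentials}

The operator $\partial$ is zero on the left-hand term of \eqref{eq:residue} and surjective on the right-hand term. This splits the sequence, as follows.

\begin{proposition}\label{prop:functions}
For each $P\in Z$ there is a unique sequence $(\varphi_P^{(n)})_{n\ge0}$ in $V$ such that
\begin{equation}\label{eq:phi}
\partial\varphi_P^{(n)}=\varphi_P^{(n-1)},\qquad\res\varphi_P^{(n)}=\frac{t_P^{n-1}}{(n-1)!}\qquad(n\ge1).
\end{equation}
The functions $1$ and $\varphi_P^{(n)}$ \textup{(}$n\ge1$, $P\in Z$\textup{)} form a basis of $V$. There is exactly one choice of $\omega$ for which $\varphi_P^{(0)}=1$ for all $P$.
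\end{proposition}

\begin{proof}
For $n\ge0$, choose $g_n\in V$ with residue $t_P^n/n!$. It is unique up to $R$, so $\varphi_P^{(n)}\defeq\partial g_n$ does not depend on the choice. For $n\ge1$ this function has the required residue. It is therefore a possible choice of $g_{n-1}$, which proves \eqref{eq:phi}. Conversely, any solution of \eqref{eq:phi} is obtained in this way, with $g_n=\varphi_P^{(n+1)}$. The assertion about the basis follows from \eqref{eq:residue}.

By uniqueness, $\varphi_P^{(n)}$ is the translate of $\varphi_O^{(n)}$ by $P^{\natural}$. The function $\varphi_P^{(0)}$ has no residue, so it is an element $u\in R$, independent of $P$. Suppose that $u$ vanishes at $s\in S$. Then $\partial$ kills the restriction of $\varphi_O^{(1)}$ to $\En_s$, which therefore descends to a function on $E_s$ with a single, simple pole. This is impossible in genus one, so $u$ is a unit. Multiplying $\omega$ by a unit divides every $\varphi_P^{(n)}$ by that unit, and the last assertion follows.
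\end{proof}

From now on $\omega$ is normalised in this way.

\begin{proof}[Proof of Theorem \ref{thm:kronecker}]
We have
\[
\Omega^1_{\En/S}(\log\pi^{-1}Z)=\mathcal{O}\,\nu\oplus\mathcal{O}(\pi^{-1}Z)\,\omega,\qquad
\Omega^2_{\En/S}(\log\pi^{-1}Z)=\mathcal{O}(\pi^{-1}Z)\,\nu\wedge\omega,
\]
and $d(g\omega)=(\partial g)\,\nu\wedge\omega$. Hence $\omega^{(0)}\defeq\omega$ and $\omega_P^{(n)}\defeq\varphi_P^{(n)}\omega$ have all the stated properties. Conversely, for any family as in the theorem, the residue of (b) for $n=1$ gives $\omega^{(0)}|_{\pi^{-1}O}=0$. So $\omega^{(0)}$ is a generator of $\Gamma(E,\Omega^1_{E/S})$. Then (b) says that $\omega_P^{(n)}\in V\omega^{(0)}$, and (a) and (c) become \eqref{eq:phi} with $\varphi_P^{(0)}=1$. Uniqueness now follows from Proposition \ref{prop:functions}.
\end{proof}

\section{Canonical lifts and their differentials}\label{sec:lifts}

\subsection{Canonical lifts}

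For $n\ge0$ and $P\in Z$, define
\begin{equation}\label{eq:lift}
\tom_P^{(n)}\defeq\varphi_P^{(n)}\,\tom+n\,\varphi_P^{(n+1)}\,\alpha_{21}.
\end{equation}
In particular $\tom_P^{(0)}=\tom$.

\begin{proof}[Proof of Theorem \ref{thm:lifts}]
The first assertion is part of Lemma \ref{lem:regular}. Let $n\ge1$. The form \eqref{eq:lift} lifts $\omega_P^{(n)}$, and its only pole is a simple one along $\pi^{-1}P$. It is logarithmic because, by Lemma \ref{lem:regular}(iv),
\[
(x\,\tom_P^{(n)})|_{\pi^{-1}P}=-\frac{t_P^{n-1}}{(n-1)!}\,t_P\alpha_{21}+n\,\frac{t_P^n}{n!}\,\alpha_{21}=0.
\]
Both sides of \eqref{eq:congruence} are equal to $n\varphi_P^{(n+1)}\alpha_{21}\wedge\tnu\wedge\tom$. Any other logarithmic lifts have the form $\tom_P^{(n)}+\beta_{n,P}$ with $\beta_{n,P}\in\Omega^1_{R/k}$. For them, \eqref{eq:congruence} reads $\beta_{n,P}\wedge\tnu\wedge\tom\equiv0$, which forces $\beta_{n,P}=0$.
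\end{proof}

\subsection{The structure equation}

Our first identity is an absolute version of Theorem \ref{thm:kronecker}(c).

\begin{proposition}\label{prop:structure}
For $n\ge1$ and $P\in Z$, we have
\begin{equation}\label{eq:structure}
d\tom_P^{(n)}=\tnu\wedge\tom_P^{(n-1)}+(n-1)\,\alpha_{22}\wedge\tom_P^{(n)}.
\end{equation}
Moreover, $\alpha_{11}+\alpha_{22}=0$.
\end{proposition}

\begin{proof}
Let $\rho_n$ be the left-hand side of \eqref{eq:structure} minus the right-hand side. By \eqref{eq:lift} and Lemma \ref{lem:regular}(iii),
\[
L\tom_P^{(n)}=\varphi_P^{(n-1)}\tom-\varphi_P^{(n)}\alpha_{21}+n\varphi_P^{(n)}\alpha_{21}=\tom_P^{(n-1)}\qquad(n\ge1).
\]
Together with $L\tnu=-\alpha_{22}$, this gives $L\rho_{n+1}=\rho_n$ for $n\ge1$. For $n\ge2$, Lemma \ref{lem:regular}(iv) gives
\[
\Res\rho_n=\frac{t_P^{n-2}}{(n-2)!}\Big(dt_P-(dt_P-t_P\alpha_{22})-t_P\alpha_{22}\Big)=0,
\]
so $\rho_n$ is regular. Since $L^3$ kills global regular forms, $\rho_n=L^3\rho_{n+3}=0$ for every $n\ge1$.

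The case $n=1$ shows that $\tnu\wedge\tom$ is closed. By \eqref{eq:GM}, its differential is $(\alpha_{11}+\alpha_{22})\wedge\tnu\wedge\tom$.
\end{proof}

\section{Deforming the relative KZB connection}\label{sec:relative-kzb}

\subsection{The relative equation}

Let $I\subset A$ be the augmentation ideal. For an $R$-module $M$, the module $M\cotimes A\defeq\lim_mM\otimes_RA/I^m$ consists of the formal series in the free generators of $A$ with coefficients in $M$. The operators $d$, $\partial$ and $\res$ act on coefficients, and we omit the sign $\otimes$ in such series. A derivation of $A$ maps $I^{m+1}$ into $I^m$, so it is continuous.

Define elements of $V\cotimes A$ by
\[
B\defeq b+\sum_{n\ge1}\sum_{P\in Z}\varphi_P^{(n)}\ad_a^{n-1}c_P,\qquad
C\defeq\sum_{n\ge1}\sum_{P\in Z}n\,\varphi_P^{(n+1)}\ad_a^{n-1}c_P.
\]
Then $-\omega_{\KZB}=\nu\,a+\omega B$ and, by \eqref{eq:lift},
\begin{equation}\label{eq:theta}
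\theta\defeq-\tom_{\KZB}=\tnu\,a+\tom B+\alpha_{21}C.
\end{equation}
From $\partial\varphi_P^{(n)}=\varphi_P^{(n-1)}$ and $\sum_Pc_P=[a,b]$ we get
\begin{equation}\label{eq:BC}
\partial B=[a,B],\qquad\partial C=[a,C]+B-b.
\end{equation}
The first equation says that the relative connection $d+\omega_{\KZB}$ is integrable. Every solution of that equation has the same shape as $B$. We need this fact over the dual numbers $A[\varepsilon]$, where $\varepsilon$ is central and $\varepsilon^2=0$.

\begin{lemma}\label{lem:solutions}
Suppose that $a'\in A[\varepsilon]$ and $B'\in(V\cotimes A)[\varepsilon]$ satisfy $\partial B'=[a',B']$. Then there are $b',c'_P\in A[\varepsilon]$ such that
\[
B'=b'+\sum_{n\ge1}\sum_{P\in Z}\varphi_P^{(n)}\ad_{a'}^{n-1}c'_P,\qquad\sum_{P\in Z}c'_P=[a',b'].
\]
\end{lemma}

\begin{proof}
Expand $B'=b'+\sum_{n,P}\varphi_P^{(n)}c'_{n,P}$ in the basis of Proposition \ref{prop:functions}. In $\partial B'=[a',B']$, the coefficient of $1$ gives $\sum_Pc'_{1,P}=[a',b']$, and that of $\varphi_P^{(n)}$ gives $c'_{n+1,P}=[a',c'_{n,P}]$. Take $c'_P=c'_{1,P}$.
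\end{proof}

\subsection{The derivation}

Here is the second identity.

\begin{proposition}\label{prop:D}
There is an $R$-linear derivation $D$ of $A$, preserving $I$, such that
\begin{equation}\label{eq:D}
Da=b,\qquad DB=[B,C].
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $G\defeq[B,C]$ have at most double poles along $\pi^{-1}Z$. By \eqref{eq:phi} we have $\res_PC=t_P\res_PB$, so
\[
(x^2G)|_{\pi^{-1}P}=[\res_PB,\res_PC]=0.
\]
The poles are therefore simple, that is, $G\in V\cotimes A$. By \eqref{eq:BC} and the Jacobi identity,
\[
\partial G=[[a,B],C]+[B,[a,C]+B-b]=[a,G]+[b,B].
\]
Thus $a'\defeq a+\varepsilon b$ and $B'\defeq B+\varepsilon G$ satisfy $\partial B'=[a',B']$. The elements $b',c'_P$ given by Lemma \ref{lem:solutions} are coefficients of $B'$, so they lie in $b+\varepsilon I$ and $c_P+\varepsilon I$ respectively. As $\sum_Pc'_P=[a',b']$, there is a continuous $R$-algebra homomorphism $A\to A[\varepsilon]$ sending $a,b,c_P$ to $a',b',c'_P$. It has the form $\id+\varepsilon D$ for a derivation $D$, and it sends $B$ to $B'$. This gives \eqref{eq:D}.
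\end{proof}

\section{The absolute KZB connection}\label{sec:absolute-kzb}

We now prove Theorem \ref{thm:main}. An element $\Psi=\sum_i\beta_i\otimes D_i$ of $\Omega^p_{R/k}\otimes_R\Der_RA$ is the same as an $R$-linear derivation $A\to\Omega^p_{R/k}\otimes_RA$. It acts on $A$-valued forms as a graded derivation of degree $p$, by $\Psi(\eta\,y)=\sum_i(\beta_i\wedge\eta)\,D_iy$. With $\theta$ as in \eqref{eq:theta} and $d_{\Phi}\defeq d+\Phi$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:MC}
d_{\Phi}\theta=\theta\wedge\theta.
\end{equation}

\subsection{Existence}

Define $\Phi_0\in\Omega^1_{R/k}\otimes_R\Der_RA$ by
\[
\Phi_0(a)=-\alpha_{22}\,a,\qquad\Phi_0(b)=-\alpha_{12}\,a-\alpha_{11}\,b,\qquad\Phi_0(c_P)=0\quad(P\in Z).
\]
This respects the relation $\sum_Pc_P=[a,b]$, because $\alpha_{11}+\alpha_{22}=0$. Write $\theta=\tnu\,a+\theta_1$, so that
\[
\theta_1=\tom\,b+\sum_{n\ge1}\sum_{P\in Z}\tom_P^{(n)}\ad_a^{n-1}c_P=\tom B+\alpha_{21}C.
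\]
Compute $d\theta$ from \eqref{eq:GM} and \eqref{eq:structure}. The terms containing $\alpha_{11}$, $\alpha_{12}$ or $\alpha_{22}$ add up to $-\Phi_0(\theta)$, and what remains is
\[
d\theta+\Phi_0(\theta)=\alpha_{21}\wedge\tnu\,b+\sum_{n\ge1}\sum_{P\in Z}\tnu\wedge\tom_P^{(n-1)}\ad_a^{n-1}c_P=\alpha_{21}\wedge\tnu\,b+\tnu\wedge[a,\theta_1].
\]
On the other hand,
\[
\theta\wedge\theta=\tnu\wedge[a,\theta_1]+\theta_1\wedge\theta_1=\tnu\wedge[a,\theta_1]-\alpha_{21}\wedge\tom\,[B,C].
\]
Subtracting, and using \eqref{eq:D} and $\alpha_{21}\wedge\alpha_{21}=0$, we find
\[
d\theta+\Phi_0(\theta)-\theta\wedge\theta=\alpha_{21}\wedge\big(\tnu\,b+\tom\,[B,C]\big)=\alpha_{21}\wedge D\theta.
\]
Therefore \eqref{eq:MC} holds with
\begin{equation}\label{eq:Phi}
\Phi\defeq\Phi_0-\alpha_{21}\otimes D.
\end{equation}

\subsection{Uniqueness and integrability}

Both follow from one observation.

\begin{lemma}\label{lem:injective}
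If $\Psi\in\Omega^p_{R/k}\otimes_R\Der_RA$ satisfies $\Psi(\theta)=0$, then $\Psi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the components of $\Psi(\theta)$ along $\tnu$ and $\tom$ are $\Psi(a)$ and $\Psi(B)$. The coefficients of $1$ and $\varphi_P^{(1)}$ in $\Psi(B)$ are $\Psi(b)$ and $\Psi(c_P)$. So $\Psi$ kills the generators of $A$.
\end{proof}

The case $p=1$ shows that $\Phi$ is unique. Next, $d_{\Phi}$ is an odd derivation, so $d_{\Phi}^2$ is an even derivation. It kills scalar forms and maps $A$ into $\Omega^2_{R/k}\otimes_RA$, so it is an element of $\Omega^2_{R/k}\otimes_R\Der_RA$. By \eqref{eq:MC},
\[
d_{\Phi}^2\theta=d_{\Phi}(\theta\wedge\theta)=(\theta\wedge\theta)\wedge\theta-\theta\wedge(\theta\wedge\theta)=0.
\]
The case $p=2$ of the lemma gives $d_{\Phi}^2=0$. Finally, the curvature of $\nabla_{\KZB}=d_{\Phi}-\theta$ is
\[
d_{\Phi}^2-(d_{\Phi}\theta-\theta\wedge\theta)=0.
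\]

\subsection{Gluing and base change}\label{par:gluing}

Any other choice of $(t,\nu)$ is $(t',\nu')=(ut,u\nu+v\omega)$ with $u\in R^{\times}$ and $v\in R$. Then $\partial'=u^{-1}\partial$, and Proposition \ref{prop:functions} and Lemma \ref{lem:regular} give
\[
(\varphi_P^{(n)})'=u^n\varphi_P^{(n)},\qquad\tom'=u^{-1}\tom,\qquad\tnu'=u\tnu+v\tom,\qquad\alpha_{21}'=u^{-2}\alpha_{21}.
\]
So $\tom_P^{(n)}$ is multiplied by $u^{n-1}$, and the automorphism
\[
a\longmapsto ua,\qquad b\longmapsto u^{-1}b+va,\qquad c_P\longmapsto c_P
\]
of $A$ carries $\theta$ to $\theta'$. It is the only continuous $R$-algebra automorphism to do so, since the generators of $A$ are coefficients of $\theta$. Hence these automorphisms satisfy the cocycle condition. Each of them transports $d_{\Phi}$ to a connection which is a derivation for the product of $A$ and satisfies \eqref{eq:MC} for $\theta'$. By uniqueness, that connection is $d_{\Phi'}$. Thus the pro-vector bundles $(A/I^m)_m$, the forms $\theta$ and the two connections glue over any smooth $k$-scheme $S$.

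After a base change $S'\to S$ or an extension of $k$, the pullbacks of $\omega$, $\varphi_P^{(n)}$, $\tnu$, $\tom$ and $\alpha_{ij}$ still have the properties that characterise them. So $\theta$ commutes with base change, and by uniqueness so does $\Phi$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Explicit formulae}\label{sec:formulae}

By \eqref{eq:Phi}, a formula for $\Phi$ amounts to a formula for $D$. We obtain one by taking a residue in \eqref{eq:D}.

Fix $P\in Z$. The closed forms $\omega,\nu$ have unique formal primitives $z,w$ vanishing along $P^{\natural}$, and the completion of $\En$ along $P^{\natural}$ has ring of functions $R[\![z,w]\!]$. Here $z$ is a normalised equation of $\pi^{-1}P$, on which $w$ restricts to $t_P$. For $n\ge2$ and $Q\in Z$, the series $z\varphi_Q^{(n)}$ vanishes at $z=w=0$ by \eqref{eq:phi}, so $\varphi_Q^{(n)}(z,0)\in R[\![z]\!]$. Set
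\[
\gamma_m(P,Q)\defeq(m+1)\,\varphi_Q^{(m+2)}(z,0)\big|_{z=0}\in R\qquad(m\ge0).
\]

\begin{theorem}\label{thm:explicit}
We have $Da=b$ and
\begin{align*}
Dc_P&=\sum_{Q\in Z}\sum_{m\ge0}\gamma_m(P,Q)\,[c_P,\ad_a^mc_Q],\\
Db&=\frac12\sum_{P,Q\in Z}\sum_{i,j\ge0}\gamma_{i+j+1}(P,Q)\,[(-\ad_a)^ic_P,\ad_a^jc_Q].
\end{align*}
\end{theorem}

\begin{proof}
In the identity $z\,DB=[zB,C]$, put $w=0$ and then $z=0$. This gives the formula for $Dc_P$.

The involution $y\mapsto P^{\natural}+Q^{\natural}-y$ of $\En$ exchanges $P^{\natural}$ and $Q^{\natural}$, and changes the signs of $\omega$, $\nu$ and $\partial$. By the uniqueness in Proposition \ref{prop:functions}, it pulls $\varphi_Q^{(n)}$ back to $(-1)^n\varphi_P^{(n)}$. Hence $\gamma_m(Q,P)=(-1)^m\gamma_m(P,Q)$. Let $Y$ be the claimed value of $Db$. This symmetry and the telescoping sum
\[
\ad_a\sum_{i+j=m-1}[(-\ad_a)^ic_P,\ad_a^jc_Q]=[c_P,\ad_a^mc_Q]+(-1)^m[c_Q,\ad_a^mc_P]
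\]
give $[a,Y]=\sum_PDc_P=D[a,b]=[a,Db]$. So $Y-Db$ lies in the centraliser of the free generator $a$, which is $R[\![a]\!]$. The retraction $A\to R[\![a]\!]$ that kills $b$ and all $c_P$ kills $Y$. It also kills $Db$, which is a coefficient of $[B,C]$. Therefore $Y=Db$.
\end{proof}

\begin{remark}
This is the algebraic counterpart of \cite[Theorem 7.9]{FM23}. For $E=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ and $\nu=dw$ as in \cite[\S7.1]{FM23}, one has $\sum_n\varphi_O^{(n)}\lambda^{n-1}=e^{w\lambda}F_{\tau}(z,\lambda)$, where $F_{\tau}$ is the Kronecker function. Then $\gamma_{2n-2}(O,O)=-(2n-1)G_{2n}(\tau)$. For $Z=\{O\}$ we recover the classical formula
\[
Db=\frac12\sum_{n\ge2}(2n-1)G_{2n}(\tau)\sum_{\substack{i+j=2n-1\\ i,j>0}}[(-\ad_a)^ib,\ad_a^jb].
\]
\end{remark}

\appendix

\section{Comparison with the bar construction}\label{app:bar}

In \cite{FM23}, the algebra $A$ arises as the dual of a Hopf algebra $\mathcal{H}$, and $d+\Phi$ as the dual of a connection $\delta$ on $\mathcal{H}$. We deduce these descriptions from Theorem \ref{thm:main}, using only the definitions of $\mathcal{H}$ and $\delta$.

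\subsection{The fundamental Hopf algebra}

Let $\mathcal{A}^{\bullet}\defeq\Gamma(\En,\Omega^{\bullet}_{\En/S}(\log\pi^{-1}Z))$. By definition, $\mathcal{H}\subset\bigoplus_{n\ge0}(\mathcal{A}^1)^{\otimes n}$ is the kernel of
\[
\dbar[\eta_1|\cdots|\eta_n]=-\sum_{i=1}^n[\eta_1|\cdots|d\eta_i|\cdots|\eta_n]-\sum_{i=1}^{n-1}[\eta_1|\cdots|\eta_i\wedge\eta_{i+1}|\cdots|\eta_n].
\]
It is a Hopf algebra under shuffle and deconcatenation, filtered by length. For a $1$-form $\xi$ with values in an algebra, let $T(\xi)\defeq\sum_{n\ge0}[\xi|\cdots|\xi]$ be Chen's series, in which the $n$th term has $n$ entries and coefficients are multiplied in the order written. Then
\begin{equation}\label{eq:chen}
-\dbar T(\xi)=\sum[\xi|\cdots|\xi|\,d\xi+\xi\wedge\xi\,|\xi|\cdots|\xi],
\end{equation}
where the sum is over all lengths and positions. Write $T(\omega_{\KZB})=\sum_{\mathsf{w}}T_{\mathsf{w}}\otimes\mathsf{w}$, where $\mathsf{w}$ runs over the words in the free generators of $A$. The next description goes back to \cite[Proposition 23]{BL11} and \cite{FM20}.

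\begin{proposition}\label{prop:hopf}
The $T_{\mathsf{w}}$ form a basis of $\mathcal{H}$. Declaring it dual to the words identifies $A$ with the dual Hopf algebra of $\mathcal{H}$, the generators being primitive. The part of $\mathcal{H}$ of length at most $n$ is the annihilator of $I^{n+1}$.
\end{proposition}

\begin{proof}
Let $F$ be the free associative $R$-algebra on letters $a,b,c_{n,P}$ of weights $1,1,n+1$, and let
\[
\xi\defeq-\nu\,a-\omega\,b-\sum_{n\ge1}\sum_{P\in Z}\omega_P^{(n)}c_{n,P}.
\]
By Theorem \ref{thm:kronecker}, $T(\xi)$ identifies $\bigoplus_n(\mathcal{A}^1)^{\otimes n}$ with the graded dual of the Hopf algebra $F$, whose letters are primitive. The length filtration corresponds to the powers of the augmentation ideal. The coefficients of $d\xi+\xi\wedge\xi$ in the basis of $\mathcal{A}^2$ are $[a,b]-\sum_Pc_{1,P}$ and $[a,c_{n,P}]-c_{n+1,P}$. By \eqref{eq:chen}, $\mathcal{H}$ is the annihilator of the two-sided ideal $J$ that they generate. The algebra $F/J$ is free on $a$, $b$ and $c_{1,P}$ for $P\ne O$. Its completion is $A$, and the image of $\xi$ is $\omega_{\KZB}$.
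\end{proof}

The gluing maps of \S\ref{par:gluing} preserve $\omega_{\KZB}$, so this duality is global on $S$.

\subsection{The Gauss--Manin connection}

The connection $\delta$ on $\mathcal{H}$ is defined in \cite[\S6.3]{FM23} in three steps. Replace each entry of a tensor by its canonical lift; apply the formula for $-\dbar$ to these absolute forms; then apply a projection under which
\[
[\teta_1|\cdots|\beta\wedge\teta_i|\cdots|\teta_n]\longmapsto\beta\otimes[\eta_1|\cdots|\eta_n]\qquad(\beta\in\Omega^1_{R/k}).
\]

\begin{proposition}\label{prop:dual}
The connections $\delta$ and $d+\Phi$ are dual to each other.
\end{proposition}

\begin{proof}
Apply the three steps to the coefficients of $T(\omega_{\KZB})$. The first gives $T(\tom_{\KZB})$. By \eqref{eq:chen} and \eqref{eq:main}, the second gives $-\sum[\tom_{\KZB}|\cdots|\Phi(\tom_{\KZB})|\cdots|\tom_{\KZB}]$. Since $\Phi$ is a derivation, the third gives
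\[
\sum_{\mathsf{w}}\delta(T_{\mathsf{w}})\otimes\mathsf{w}=-\sum_{\mathsf{w}}T_{\mathsf{w}}\otimes\Phi(\mathsf{w}).\qedhere
\]
\end{proof}

We thus recover \cite[Theorem 6.6]{FM23}.

\begin{corollary}
The connection $\delta$ is integrable, commutes with base change, and is compatible with the Hopf algebra structure and the length filtration. On the $n$th graded piece it induces the $n$th tensor power of the Gauss--Manin connection of $H^1_{\dR}((E\setminus Z)/S)$. In particular, it has regular singularities at infinity.
\end{corollary}

\begin{proof}
Integrability and base change follow from Theorem \ref{thm:main}. By \eqref{eq:Phi} and Theorem \ref{thm:explicit}, the derivation $\Phi$ sends the generators to Lie series. So it respects the Hopf algebra structure and the ideals $I^n$, and on $I^n/I^{n+1}=(I/I^2)^{\otimes n}$ it induces the tensor power of its action on $I/I^2$.

The first graded piece of $\mathcal{H}$ is $\ker(d:\mathcal{A}^1\to\mathcal{A}^2)=H^1(\mathcal{A})$. The sheaves $\mathcal{O}_{\En}$ and $\mathcal{O}(\pi^{-1}Z)$ have no higher cohomology, by Theorem \ref{thm:CL} and because $\pi^{-1}Z$ is affine. So $\mathcal{A}$ computes the logarithmic de Rham cohomology of $(\En,\pi^{-1}Z)$ over $S$. This is $H^{\bullet}_{\dR}((E\setminus Z)/S)$, by \cite[II, 3.15--3.16]{Deligne70} and because $\pi$ is an affine bundle. In length one, the definition of $\delta$ is the Katz--Oda construction \cite{KO68}. Finally, Gauss--Manin connections are regular, and regularity is stable under tensor products and extensions \cite[II, \S7 and 4.6]{Deligne70}.
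\end{proof}

In \cite{FM23}, the duality between $\mathcal{H}$ and $A$ is composed with the antipode, so that $T(\omega_{\KZB})$ represents the antipode rather than the identity. As the antipode is horizontal, the dual of $\delta$ is $d+\Phi$ in either normalisation. Hence $\nabla_{\KZB}$ is the connection $f^*\delta^{\vee}+\tom_{\KZB}$ of \cite[Definition 6.7]{FM23}.

\end{document}
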